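# The sharp attenuation threshold for Green's function retrieval in semiclassical passive imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin de Verdière showed that the noise correlation of a damped semiclassical wave field is close, in mean square over the two receivers, to the Green's function weighted by a transported power spectrum. We determine when this holds at a fixed pair of receivers. Let β be the energy attenuation rate divided by the maximal Lyapunov exponent, and let d be the dimension. The pointwise ray formula holds whenever β > d/2, and for every β ≤ d/2 there is a counterexample. We obtain a pointwise expansion with optimal remainder exponent, and a version valid at caustics. We also find the optimal exponent in the Hilbert–Schmidt estimate.

## 1. Introduction

### 1.1 The model

We use the scalar model of [1, §5], writing $h$ for the small parameter. Let $X$ be a closed Riemannian manifold of dimension $d$, or $\mathbb R^d$. An operator is *classical of order $m$* if it is an $h$-pseudodifferential operator with local symbols $\sim\sum h^jp_j$, $p_j\in S^{m-j}$. On $\mathbb R^d$ all symbol estimates are uniform in $x$.

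On $\mathbb R^d$, $\operatorname{Op}$ is the Weyl quantization. On a manifold,
$$\operatorname{Op}(a)=\sum_\iota\chi_\iota\,a^w(x,hD)\,\chi_\iota,\qquad \sum_\iota\chi_\iota^2=1,\tag{1}$$
with real cutoffs $\chi_\iota$ in finitely many volume-preserving charts with convex images. Thus $\|\operatorname{Op}(a)\|_{HS}\le Ch^{-d/2}\|a\|_{L^2}$.

Consider
$$\partial_tu+\tfrac ihPu=f,\qquad P=P_0+hP_1,\qquad \Omega(t)=e^{-itP/h},$$
under the following assumptions.

* **(H1)** $P_0$ is self-adjoint and classical of order $m>0$, with principal symbol $H_0\ge c|\xi|^m$ for large $\xi$. $P_1$ is classical of order $0$, with principal symbol $H_1$.
* **(H2)** $\|\Omega(t)\|\le Ce^{-ct}$ for $t\ge0$, uniformly for small $h$.
* **(H3)** $f(t)=\int\operatorname{Op}(n(\sigma))\,w(t-h\sigma)\,d\sigma$, where $w$ is space-time white noise. Here $n\sim\sum h^jn_j$ is smooth and supported in $[-C,C]\times K$, with $K\subset T^*X$ compact. On a closed manifold one may add to $\operatorname{Op}(n(\sigma))$ an $O(h^\infty)$ smoothing term supported in $|\sigma|\le C$.

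The principal symbol of the source is $l(x,\xi,\omega)=\int e^{-i\sigma\omega}n_0\,d\sigma$. For fixed $\tau>0$ and small $h$, the correlation of the stationary solution is [1, Theorem 1]
$$C_{A,B}(\tau)=\mathbb E\,u(A,t)\overline{u(B,t-\tau)}=[\Omega(\tau)\Pi](A,B),$$
where brackets denote Schwartz kernels and
$$\Pi=\int_0^\infty\Gamma(s)\,ds,\qquad \Gamma(s)=\Omega(s)\mathcal L\,\Omega(s)^*,$$
$$\mathcal L=\iint e^{i\sigma P}\operatorname{Op}(n(\sigma+\sigma'))\operatorname{Op}(n(\sigma'))^*\,d\sigma\,d\sigma'.$$

Let $V$ and $\phi_t$ be the Hamiltonian vector field and flow of $H_0$. Put $q=-2\operatorname{Im}H_1$, $\ell=|l(x,\xi,-H_0)|^2$, and
$$\pi=\int_0^\infty\exp\Big(-\int_0^sq\circ\phi_{-t}\,dt\Big)\,\ell\circ\phi_{-s}\,ds .$$
Fix a compact interval $I$ whose interior contains $H_0(K)$, and let $\mathcal E=H_0^{-1}(I)$. Define
$$\lambda=\lim_{t\to\infty}\frac1t\log\sup_{\mathcal E}\|d\phi_t\|,\qquad \gamma=\lim_{t\to\infty}\frac1t\inf_{\mathcal E}\int_0^tq\circ\phi_s\,ds,\qquad \beta=\frac\gamma\lambda .$$
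We assume $\gamma>0$, and set $\beta=\infty$ if $\lambda=0$. The hypothesis $\operatorname{Im}H_1\le-k<0$ of [1] implies (H2) and $\gamma\ge2k$.

### 1.2 Previous results

The main theorem of [1] states that $\Pi=\operatorname{Op}(\pi)+R$, with the integral defining $\pi$ truncated at a logarithmic time. The remainder satisfies $\|R\|_{HS}=O(h^{\alpha-d/2})$ for some $\alpha>0$. This does not control the correlation at given receivers.

The expanded version [2] also treats multicomponent equations, and states that the approximation can be pointwise if the damping is strong enough. The role of the attenuation and Lyapunov times is discussed in [3]. These are the strongest results I know for this model. Other noise models and regimes are treated in [5, 8, 10].

The argument of [1] cuts the $s$-integral where Egorov's theorem stops, and bounds the rest in norm. For comparison, here is what it gives with optimized constants; these figures are my own accounting, not quotations.

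* Cutting at the usual Ehrenfest time $|\log h|/(2\lambda)$ gives $\alpha<\min(1,\beta/2)$. The pointwise error is about $h^{\beta/2-d}$, which is below the size $h^{-d/2}$ of the Green's function only if $\beta>d$.
* In the Weyl calculus, Egorov expansions last until $2|\log h|/(3\lambda)$, as Bouzouina and Robert showed [6]. Even a cut there requires $\beta>3d/4$.

### 1.3 New results

Fix $A,B\in X$ and $\tau>0$. A *ray* is a covector $\xi$ with $(B,\xi)\in\mathcal E$ and $x(\phi_\tau(B,\xi))=A$. It is *non-conjugate* if $\det\partial_\xi x(\phi_\tau(B,\xi))\ne0$.

If all rays are non-conjugate, there are finitely many, denoted $\xi_\nu$. Each contributes a Van Vleck term $h^{-d/2}g_\nu e^{iS_\nu/h}$ to the Green's function. Here $S_\nu$ is the action, and $g_\nu\neq0$ is the usual amplitude, including attenuation.

To cover caustics, let
$$\begin{aligned}\mathsf m(r)={}&\operatorname{vol}\{\xi:(B,\xi)\in\mathcal E,\ \operatorname{dist}(x(\phi_\tau(B,\xi)),A)\le r\}\\&+\operatorname{vol}\{\eta:(A,\eta)\in\mathcal E,\ \operatorname{dist}(x(\phi_{-\tau}(A,\eta)),B)\le r\}.\end{aligned}$$
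In a volume-preserving chart at $B$, put $e[\sigma]=\chi\,\sigma(hD)\delta_B$, where $\chi=1$ near $B$ and has sufficiently small support. This is a point source at $B$ with radiation pattern $\sigma$.

**Theorem A (pointwise asymptotics).**

1. If all rays are non-conjugate, there are constants $c_{\nu,j}$, $0\le j<\beta/2$, with $c_{\nu,0}=g_\nu\,\pi(B,\xi_\nu)$, such that for every $\mu<\min(\beta/2,\ \beta-d/2)$,
$$C_{A,B}(\tau)=h^{-d/2}\Big(\sum_\nu e^{iS_\nu/h}\sum_{0\le j<\mu}c_{\nu,j}h^j+O(h^\mu)\Big).$$
In particular, if $\beta>d/2$,
$$C_{A,B}(\tau)=h^{-d/2}\Big(\sum_\nu\pi(B,\xi_\nu)\,g_\nu e^{iS_\nu/h}+o(1)\Big).\tag{2}$$
2. If there is no ray, then $C_{A,B}(\tau)=O(h^{\mu-d})$ for every $\mu<\beta$.
3. If $\mathsf m(r)\le Cr^\kappa$ for some $\kappa\ge0$, then for every $\mu<\min\big(\beta,\frac{\beta+\kappa}2,1+\frac\kappa2\big)$,
$$C_{A,B}(\tau)=\big(\Omega(\tau)\,e[\pi(B,\cdot)]\big)(A)+O(h^{\mu-d}).$$

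For example, let $H_0=|\xi|$ on $\mathcal E$, and let $A,B$ be non-conjugate in the Riemannian sense. Then part 3 applies with $\kappa=d-1$. Its error is below the wavefront amplitude $h^{-(d+1)/2}$ once $\beta>(d-1)/2$.

**Theorem B (optimality).** Let $d\ge1$ and $0<\beta<\infty$. Each of the following occurs, for all sufficiently small fixed $\tau>0$, in some system on $\mathbb R^d$ with $P=\operatorname{Op}(H_0)-ih\beta/2$, $\lambda=1$ and an $h$-independent source symbol.

1. There is no ray from $B$ to $A$, but $h^{d-\beta}|C_{A,B}(\tau)|$ has a positive limit as $h\to0$.
2. There is exactly one ray, it is non-conjugate, and all its coefficients $c_{\nu,j}$ vanish, but $h^{(d-\beta)/2}|C_{A,B}(\tau)|$ has a positive limit.

Thus the exponents in A(1) and A(2) cannot be increased. Formula (2) holds for all systems with a given $\beta$ **if and only if $\beta>d/2$**. Below this threshold, the correlation can be larger than a true arrival at a time when no ray has yet reached $A$.

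**Theorem C (Hilbert–Schmidt norm).**

1. There are $h$-independent $\pi_j\in L^2(T^*X)$, $0\le j<2\beta/3$, with $\pi_0=\pi$, such that for every $0<\alpha<2\beta/3$,
$$\Big\|\Pi-\sum_{0\le j<\alpha}h^j\operatorname{Op}(\pi_j)\Big\|_{HS}=O(h^{\alpha-d/2}).$$
2. For every $0<\beta<\infty$ there are a system on a closed surface and a quantization (1) for which $\|\Pi-\operatorname{Op}(\pi)\|_{HS}=O(h^{\alpha-d/2})$ fails for all $\alpha>2\beta/3$.

Part C(1) is a fairly direct extension of the idea in [6]. The main contributions are A, B and C(2). Optimality refers to the class (H1)–(H3); special Hamiltonians may allow better bounds.

The key estimate is that $\Gamma(s)$ moves phase-space supports by at most about $\max(h^{1/2},he^{\lambda s})$. This remains true up to twice the Ehrenfest time. The device of splitting such a time into two halves is borrowed from Anantharaman and Nonnenmacher [4]. The use of averaged damping follows Lebeau and Sjöstrand [11, 12].

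## 2. Propagation for logarithmic times

### 2.1 Conventions

Let $\mathcal H^n$, $n\in\mathbb Z$, be the semiclassical Sobolev space with norm $\|(P_0+C)^nu\|$, where $P_0+C\ge1$. For large $n$, $\|\delta_y\|_{\mathcal H^{-n}}=O(h^{-d/2})$. On $L^2$ we have $(P_0+C)^nP_1(P_0+C)^{-n}=P_1+O(h)$. Hence (H2) and Duhamel's formula give, for small $h$,
$$\|\Omega(t)\|_{\mathcal H^n\to\mathcal H^n}\le Ce^{-ct},\qquad\|\Omega(-t)\|_{\mathcal H^n\to\mathcal H^n}\le e^{Ct}\qquad(t\ge0).\tag{3}$$

An operator is *negligible* if it is $O(h^N):\mathcal H^{-N}\to\mathcal H^N$ for all $N$. We write $\equiv$ for equality modulo negligible operators, or modulo $O(h^\infty)$ for vectors and numbers. An expansion $\sim$ means that, for each $N$, the remainder satisfies this bound after sufficiently many terms.

A symbol has *scale $r$* if it is supported in a fixed set $\{|\xi|\le C\}$ and $|\nabla^ka|\le C_kr^{-k}$ for all $k$. Let $S_\delta$ be the symbols of scale $h^\delta$. Let $\Psi_\delta$ be the operators $R\equiv\operatorname{Op}(a)$ with $a\in S_\delta$. We say $R$ is *carried by* $\Sigma$ if one can take $\operatorname{supp}a\subset\Sigma$.

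We use the following standard facts for $\delta<1/2$; see [13, Chapters 4, 13, 14] and [7, Chapters 7, 8]. They are uniform on bounded sets of symbols.

* $\Psi_\delta$ is an algebra of uniformly bounded operators, and a product is carried by the intersection of the carriers. If $c\in S_\delta$ equals $1$ near a carrier of $R$, then $\operatorname{Op}(c)R\equiv R$.
* For fixed $a$, $\|\operatorname{Op}(a)\|\le\sup|a|+o(1)$.
* For $\zeta\in C_c^\infty(\mathbb R)$, $\zeta(P_0)$ is classical with principal symbol $\zeta(H_0)$, and is carried by $H_0^{-1}(\operatorname{supp}\zeta)$.

On a closed manifold, negligible operators are $O(h^\infty)$ in Hilbert–Schmidt norm. On $\mathbb R^d$ the same holds for remainders of the calculus when the symbols are supported in $|x|\le C|\log h|$. To see this, use the calculus with the weight $\langle x\rangle^{-d}$, which costs only a power of $|\log h|$.

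### 2.2 A damped Egorov theorem

Put $\mathcal GR=-\frac ih(PR-RP^*)$.

**Lemma 1.** There are differential operators $D_j$ on $T^*X$, of order at most $3j/2$, such that for $\delta<2/3$ and $a\in S_\delta$,
$$\mathcal G\operatorname{Op}(a)\sim\operatorname{Op}(-Va-qa)+\sum_{j\ge1}h^j\operatorname{Op}(D_ja).$$

*Proof.* Call a formal series $\sum h^jT_j$ of differential operators *admissible* if $T_j$ has order at most $3j/2$. Admissible series form an algebra that is stable under commutation with $V$.

We first show that, in any volume-preserving chart, $\operatorname{Op}(a)$ has Weyl symbol $\sim\mathbf Ta$, with $\mathbf T=1+O(h)$ admissible. Choose $\delta/2<\nu<1-\delta$, and write $x=z+t/2$, $y=z-t/2$. Integration by parts in $\xi$ shows that the kernel is negligible for $|t|\ge h^\nu$.

A transition map $F$ satisfies $F(x)-F(y)=M(z,t)t$, where $M=\int_{-1/2}^{1/2}F'(z+ut)\,du$ is even in $t$. After the corresponding linear change of frequency variable, a summand of (1) has kernel
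$$(2\pi h)^{-d}\int e^{it\cdot\xi/h}c(z,t,\xi)\,d\xi,\qquad c=\rho(z,t)\,a(\Xi(z,t,\xi)),$$
with $\rho$ and $\Xi$ smooth and even in $t$.

Since $\partial_t\Xi=O(|t|)$, the chain rule gives $\partial_t^\alpha c=O(h^{-\delta|\alpha|/2})$ for $|t|\le h^\nu$. It also shows that $\partial_t^\alpha c|_{t=0}$ involves at most $|\alpha|/2$ derivatives of $a$. Taylor expansion in $t$ to order $N$ therefore has error $O(h^{N(\nu-\delta/2)})$, and each derivative of the kernel costs at most a factor $h^{-1}$. In the Taylor terms, integration by parts replaces $t^\alpha$ by $(ih\partial_\xi)^\alpha$. This gives $\mathbf T$.

Next let $\sum h^kp_k$ be the local Weyl symbol of $P$. The Moyal expansion of its product with an $S_\delta$ symbol is asymptotic, since each step gains $h^{1-\delta}$. Its contribution to $\mathcal G$ with $n$ derivatives on that symbol has order $h^j$, where $j=k+n-1$. For $k=0$ only odd $n$ occur, because $p_0$ is real. The terms with $j=0$ give $-V-q$, and all others have $n\le3j/2$.

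Thus $\mathcal G$ acts on local symbols as $-V-q+\mathbf E$, with $\mathbf E=O(h)$ admissible. The series $\mathbf T^{-1}(-V-q+\mathbf E)\mathbf T$ has the required form. It is independent of the chart, because for $h$-independent $a$ the expansion $\mathcal G\operatorname{Op}(a)\sim\sum h^j\operatorname{Op}(c_j)$ is unique. ∎

**Lemma 2.** Let $\mathcal F\subset\{|\xi|\le C\}$ be closed and forward invariant. Suppose that on $\mathcal F$, for $t\ge0$,
$$\|d\phi_t\|\le Ce^{\lambda_0t},\qquad e^{-\int_0^tq\circ\phi_u\,du}\le Ce^{-\gamma't},$$
with $\lambda_0,\gamma'\ge0$. Let $\lambda'>\lambda_0$, $\delta<2/3$ and $h^\delta\le r\le1$. Let $R\sim\sum h^j\operatorname{Op}(a_j^0)$, where each $r^{3j/2}a_j^0$ has scale $r$ and is supported in a closed set $\Sigma\subset\mathcal F$.

Then there are symbols $a_j(s)$, supported in $\phi_s(\Sigma)$, such that for all $s\ge0$,
$$|\nabla^ka_j(s)|\le C_{jk}\,e^{-\gamma's}(e^{\lambda's}/r)^{k+3j/2}.\tag{4}$$
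Moreover, uniformly while $e^{\lambda's}/r\le Ch^{-\delta}$,
$$\Omega(s)R\,\Omega(s)^*\sim\sum h^j\operatorname{Op}(a_j(s)).$$
In this range the operator belongs to $\Psi_\delta$ and is carried by $\phi_s(\Sigma)$.

*Proof.* Solve
$$(\partial_s+V+q)a_j=\sum_{i=1}^jD_ia_{j-i},\qquad a_j(0)=a_j^0.$$
The support property is immediate. We prove (4) by induction on $j$, and for fixed $j$ on $k$. Put $n=k+3j/2$.

The tensor $\nabla^ka_j$ satisfies a transport equation with operator $\partial_s+\operatorname{Lie}_V+q$. Its right side is a bounded linear combination of the $\nabla^{k'}a_j$ with $k'<k$, and of the $\nabla^{k'}a_{j-i}$ with $i\ge1$ and $k'\le k+3i/2$. By induction it is $O(e^{-\gamma's}(e^{\lambda's}/r)^n)$. It vanishes if $n=0$.

As $\phi_t$ is symplectic, $\|(d\phi_t)^{-1}\|\le C\|d\phi_t\|$. So the homogeneous propagator on $k$-tensors supported in $\mathcal F$ is $O(e^{(k\lambda_0-\gamma')t})$. Since $n\lambda'>k\lambda_0$ when $n>0$, Duhamel's formula gives (4).

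In the stated range, $h^ja_j(s)$ is bounded in $h^{j(1-3\delta/2)}S_\delta$. By Lemma 1, a sufficiently long partial sum solves $(\partial_s-\mathcal G)R(s)=0$ up to any prescribed power of $h$. Duhamel's formula and (3) give the expansion. Borel summation gives the last assertion. ∎

From now on fix $\lambda'>\lambda$ and $0<\gamma'<\gamma$, and put
$$\beta'=\gamma'/\lambda',\qquad T=\delta|\log h|/\lambda'.$$
The number $\beta'$ can be taken arbitrarily close to $\beta$, or arbitrarily large if $\beta=\infty$. Lemma 2 applies with $\mathcal F=\mathcal E$. It also applies to $\Omega(s)^*R\,\Omega(s)$, with the flow reversed.

The operator $\mathcal L$ is classical, carried by $K$, and has principal symbol $\ell$ [1, Lemma 5]. Indeed, for classical initial data carried by $K$, the equation $\partial_\sigma R=iPR$ can be solved order by order without enlarging supports. The leading symbol is multiplied by $e^{i\sigma H_0}$, and (3) controls the remainder. Integrating in $\sigma,\sigma'$ gives $\ell$.

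Hence there are $h$-independent symbols $a_j(s)$, supported in $\phi_s(K)$ and satisfying (4) with $r=1$, such that
$$\Gamma(s)\sim\sum h^j\operatorname{Op}(a_j(s))\quad(0\le s\le T),\qquad\int_0^\infty a_0(s)\,ds=\pi.\tag{5}$$

### 2.3 Energy localization and decay

Choose compact intervals $J,J'$ so that each set in the chain $H_0(K)\subset J\subset J'\subset I$ lies in the interior of the next. Choose $\zeta\in C_c^\infty(\operatorname{int}I;[0,1])$ equal to $1$ on $J'$. Put $E=1_J(P_0)$ and $Z=\zeta(P_0)$. The functional calculus gives $\mathcal L\equiv E\mathcal LE$.

**Lemma 3.** For each $M$, uniformly for $0\le s\le M|\log h|$,
$$(1-Z)\Omega(s)E\equiv0,\qquad\|\Gamma(s)\|+h^{d/2}\|\Gamma(s)\|_{HS}\le Ce^{-\gamma's}.$$

*Proof.* Let $E'=1-1_{J'}(P_0)$. Let $c$ and $\rho$ be the centre and half-length of $J$. On the range of $E'$ we have $|P_0-c|\ge\rho+\eta$ for some $\eta>0$. So for $R=E'RE$, in any of the Sobolev operator norms,
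$$\|[P_0,R]\|\ge\|(P_0-c)R\|-\|R(P_0-c)\|\ge\eta\|R\|.$$
Therefore $\|E'\Omega(s)E\|\le\eta^{-N}\|E'(\operatorname{ad}_{P_0}^N\Omega(s))E\|$. Now iterate the identity
$$[P_0,\Omega(s)]=-i\int_0^s\Omega(s-t)[P_0,P_1]\Omega(t)\,dt .$$
The operator $\operatorname{ad}_{P_0}^kP_1$ is $O(h^k):\mathcal H^{n+k}\to\mathcal H^n$, and $E$ absorbs the loss of derivatives. By (3), $E'\Omega(s)E=O(h^N(1+s)^N)$. This proves the first assertion.

Choose $t_0$ with $\inf_{\mathcal E}\int_0^{t_0}q\circ\phi_t\,dt>\gamma't_0$. Lemma 2 at the fixed time $t_0$ gives, for small $h$,
$$\|\Omega(t_0)Z\|^2=\|\Omega(t_0)Z^2\Omega(t_0)^*\|\le e^{-\gamma't_0}.$$
Since $\Omega(s+t_0)E\equiv\Omega(t_0)Z\,\Omega(s)E$, iteration gives $\|\Omega(s)E\|\le Ce^{-\gamma's/2}$. Finally use $\mathcal L\equiv E\mathcal LE$, $\|\mathcal L\|\le C$ and $\|\mathcal L\|_{HS}\le Ch^{-d/2}$. ∎

By (3), for large $M$ the times $s\ge M|\log h|$ contribute less than any prescribed power of $h$, both pointwise and in Hilbert–Schmidt norm. We discard them when applying Lemma 3.

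We also use an elementary estimate. Suppose $\|c_j(s)\|\le Ce^{(pj\lambda'-\gamma')s}$, with $p\delta<1$, and let $\mu<\delta\beta'$. Then
$$h^j\int_T^\infty\|c_j\|\,ds=O(h^\mu)\quad(j<\mu),\qquad h^j\int_0^T\|c_j\|\,ds=O(h^\mu)\quad(j\ge\mu).\tag{6}$$
Indeed, $h^je^{(pj\lambda'-\gamma')T}\le h^{\delta\beta'}$, and $j<\mu$ implies $pj<\beta'$. This gives the first bound. The second expression is $O(h^j)$ if $pj<\beta'$, and $O(Th^{\delta\beta'})$ otherwise.

**Proof of Theorem C(1).** Choose $\delta<2/3$ and $\beta'$ with $\alpha<\delta\beta'$. The sets $\phi_s(K)$ have constant volume, so (4) gives $\|a_j(s)\|_{L^2}\le Ce^{(3j\lambda'/2-\gamma')s}$. Set $\pi_j=\int_0^\infty a_j(s)\,ds$ for $j<2\beta/3$.

Integrate (5) over $[0,T]$ and apply (6) with $p=3/2$. By Lemma 3, the integral of $\Gamma(s)$ over $s\ge T$ has Hilbert–Schmidt norm $O(h^{\delta\beta'-d/2})$. ∎

## 3. Proof of Theorem A

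In this section $0<\delta<1/2$. Put
$$r(s)=\begin{cases}h^\delta,&0\le s\le T,\\ h^{2\delta}e^{\lambda's},&T\le s\le2T,\\ 1,&s\ge2T.\end{cases}$$
Call $R$ *$r$-local* if $\|\operatorname{Op}(b')R\operatorname{Op}(b)\|=O(h^\infty)$ whenever $b,b'$ have scale $r$ and disjoint supports contained in $\mathcal E$. The bound is required to be uniform on bounded sets of such symbols.

### 3.1 Locality up to twice the Ehrenfest time

**Lemma 4.** Uniformly for $0\le s\le2T$, the following operators are $r(s)$-local:

* $\Gamma(s)$;
* $\chi\,\sigma(hD)\chi$, for any $\sigma(\xi)$ of scale $e^{-\lambda's}$.

*Proof.* For $s\le T$ we have $\Gamma(s)\in\Psi_\delta$, and the calculus applies.

Let $s=T+t$ with $0\le t\le T$. Then $e^{\lambda't}/r(s)=h^{-\delta}$. By Lemma 2,
$$R_b=\Omega(t)^*\operatorname{Op}(b)\Omega(t),\qquad R_{b'}=\Omega(t)^*\operatorname{Op}(b')\Omega(t)$$
belong to $\Psi_\delta$. They are carried by the disjoint sets $\phi_{-t}(\operatorname{supp}b)$ and $\phi_{-t}(\operatorname{supp}b')$. Since $\Gamma(T)\in\Psi_\delta$, we get $R_{b'}\Gamma(T)R_b\equiv0$. Now
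$$\operatorname{Op}(b')\Gamma(s)\operatorname{Op}(b)=\Omega(-t)^*\,R_{b'}\Gamma(T)R_b\,\Omega(-t),$$
and $\|\Omega(-t)\|\le h^{-C}$ by (3). This proves the first assertion.

For the second, write $r=r(s)$, so that $e^{-\lambda's}\ge h^{2\delta}/r$. In the chart, $\operatorname{Op}(b')\chi$ and $\chi\operatorname{Op}(b)$ have Weyl expansions whose terms have scale $r$ and disjoint supports. Conjugate by the unitary dilation associated with the new coordinates $(h^\delta x/r,\ r\xi/h^\delta)$. These symbols and $\sigma$ then all satisfy the derivative bounds of $S_\delta$. The Weyl calculus on $\mathbb R^d$ shows that the product is $O(h^\infty)$. ∎

### 3.2 From locality to a pointwise bound

**Lemma 5.** Suppose $\mathsf m(r)\le Cr^\kappa$. If $h^\delta\le r\le1$, and $R$ is $r$-local with $\|R\|\le C$, then
$$|[Z\Omega(\tau)RZ](A,B)|\le Ch^{-d}r^\kappa\|R\|+O(h^\infty).$$
If $r$ is bounded below, locality is not needed.

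*Proof.* The kernel equals $\langle Ru,v\rangle$, where $u=Z\delta_B$ and $v=\Omega(\tau)^*Z\delta_A$. Both vectors have norm $O(h^{-d/2})$. This proves the last sentence, so we may assume that $8r$ is less than the injectivity radius.

Choose $\theta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Choose a real $\tilde\zeta\in C_c^\infty(\operatorname{int}I)$ equal to $1$ near $\operatorname{supp}\zeta$. Put $Y=\operatorname{Op}(\tilde\zeta(H_0))$. For $k=1,2$, let $F_k$ and $G_k$ quantize the scale-$r$ symbols
$$f_k=\tilde\zeta(H_0)\,\theta\Big(\frac{\operatorname{dist}(x,B)}{2^kr}\Big),\qquad g_k=\tilde\zeta(H_0)\,\theta\Big(\frac{\operatorname{dist}(x\circ\phi_\tau,A)}{2^kr}\Big).$$

With $\theta_y=\theta(\operatorname{dist}(\cdot,y)/r)$, we have
$$u=(Z\theta_B)\delta_B,\qquad v=\big(\Omega(\tau)^*Z\theta_A\Omega(\tau)\big)\Omega(-\tau)\delta_A .$$
The operators in parentheses belong to $\Psi_\delta$, by the calculus and Lemma 2. They are carried by sets near which $f_1=1$ and $g_1=1$, respectively. Hence
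$$u\equiv Yu\equiv F_1u,\qquad v\equiv Yv,\qquad F_2v\equiv G_1F_2v .$$
By locality, $(Y-F_2)RF_1$ and $G_1R(Y-G_2)$ are $O(h^\infty)$. It follows that
$$\langle Ru,v\rangle\equiv\langle RF_1u,Yv\rangle\equiv\langle RF_1u,F_2v\rangle\equiv\langle RYu,G_1F_2v\rangle\equiv\langle RG_2u,F_2v\rangle .$$

Finally,
$$\|G_2u\|^2=[ZG_2^2Z](B,B),\qquad\|F_2v\|^2=[Z\Omega(\tau)F_2^2\Omega(\tau)^*Z](A,A).$$
These two operators belong to $\Psi_\delta$. They are carried by $\operatorname{supp}g_2$ and $\phi_\tau(\operatorname{supp}f_2)$, respectively. Since
$$[\operatorname{Op}(c)](y,y)=(2\pi h)^{-d}\int c(y,\xi)\,d\xi,$$
both squared norms are at most $Ch^{-d}\mathsf m(8r)+O(h^\infty)$. The Cauchy–Schwarz inequality finishes the proof. ∎

Lemma 3 gives $\Omega(\tau)\Gamma(s)\equiv Z\Omega(\tau)\Gamma(s)Z$. Combining Lemmas 3–5, for $s\le M|\log h|$ we obtain
$$|[\Omega(\tau)\Gamma(s)](A,B)|\le Ch^{-d}e^{-\gamma's}r(s)^\kappa.\tag{7}$$
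On $[T,2T]$ the right side is an exponential in $s$, so its maximum is at an endpoint. Therefore
$$\int_T^\infty e^{-\gamma's}r(s)^\kappa\,ds\le C|\log h|\big(h^{\delta(\beta'+\kappa)}+h^{2\delta\beta'}\big).\tag{8}$$
In what follows we take $\delta$ sufficiently close to $1/2$, and $\beta'$ sufficiently close to $\beta$.

### 3.3 The three assertions

**Part 2.** By compactness, $\mathsf m(r)=0$ for small $r$, so every $\kappa$ is allowed. Take $\kappa>\beta'$ with $\delta\kappa>\mu$. The integral of (7) over $[0,T]$ is $O(h^{\delta\kappa-d})$. By (8), the rest is $O(|\log h|\,h^{2\delta\beta'-d})$.

**The initial time interval.** In the chart at $B$, convert (5) to the quantization whose symbol depends on the input variable. The term of order $h^k$ in this conversion involves at most $2k$ derivatives. Thus, for $s\le T$,
$$\Gamma(s)\delta_B\sim\sum h^je[\sigma_j(s)],\qquad|\partial^\alpha\sigma_j(s)|\le Ce^{((2j+|\alpha|)\lambda'-\gamma')s}.\tag{9}$$
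The $\sigma_j(s)$ are independent of $h$. They are defined and satisfy these bounds for all $s\ge0$. They are supported where $(B,\xi)\in\phi_s(K)$, and $\sigma_0(s)=a_0(s)(B,\cdot)$.

**Part 3.** Choose a fixed cutoff $\tilde\sigma(\xi)$ equal to $1$ where $H_0(B,\xi)\in H_0(K)$. We can arrange that $H_0\in\operatorname{int}J$ on $\operatorname{supp}\chi\times\operatorname{supp}\tilde\sigma$. Writing $\sigma_j=\tilde\sigma\sigma_j\tilde\sigma$ shows that
$$R=e^{(\gamma'-2j\lambda')s}\chi\,\sigma_j(s)(hD)\chi$$
satisfies $R\equiv ERE$, uniformly in $s$. Lemmas 3–5 now give, for all $s\ge0$,
$$|(\Omega(\tau)e[\sigma_j(s)])(A)|\le Ch^{-d}e^{(2j\lambda'-\gamma')s}r(s)^\kappa .$$

On $[0,T]$ we have $he^{2\lambda's}\le1$. Each term of (9) with $j\ge1$ therefore contributes at most
$$Ch^{\delta\kappa-d}\int_0^The^{(2\lambda'-\gamma')s}ds\le C|\log h|\,h^{\delta\kappa-d}(h+h^{\delta\beta'}).$$
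The tails $s\ge T$ of both the exact integral and the $j=0$ term are controlled by (8). Since $\int_0^\infty\sigma_0(s)\,ds=\pi(B,\cdot)$, part 3 follows.

**Part 1.** Non-conjugacy holds for the reversed rays too, because $d\phi_\tau$ is symplectic. The inverse function theorem gives $\mathsf m(r)\le Cr^d$. By (7) and (8), the times $s\ge T$ contribute $O(h^{\mu-d/2})$.

The standard fixed-time Van Vleck formula says that, for $y$ near $B$,
$$[Z\Omega(\tau)](A,y)=h^{-d/2}\sum_\nu e^{iS_\nu(y)/h}b_\nu(y;h)+O(h^\infty).$$
The amplitudes are classical, with $b_\nu(B;0)=\zeta(H_0(B,\xi_\nu))g_\nu$. The phases satisfy $S_\nu(B)=S_\nu$ and $\nabla S_\nu(B)=-\xi_\nu$.

Integrate this kernel against (9). The phase $S_\nu(y)+(y-B)\cdot\xi$ has the unique critical point $(B,\xi_\nu)$. Its Hessian has determinant $\pm1$ and signature $0$. Stationary phase applies to $S_\delta$ amplitudes since $\delta<1/2$, and its $k$-th term involves at most $2k$ derivatives. Uniformly for $s\le T$, we get
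$$[\Omega(\tau)\Gamma(s)](A,B)\sim h^{-d/2}\sum_\nu e^{iS_\nu/h}\sum_jh^jc_{\nu,j}(s).$$
Each $c_{\nu,j}(s)$ is a fixed linear combination of derivatives of the $a_i(s)$ at $(B,\xi_\nu)$. Moreover,
$$|c_{\nu,j}(s)|\le Ce^{(2j\lambda'-\gamma')s},\qquad c_{\nu,0}(s)=g_\nu\,a_0(s)(B,\xi_\nu).$$
Put $c_{\nu,j}=\int_0^\infty c_{\nu,j}(s)\,ds$ for $j<\beta/2$, and apply (6) with $p=2$. ∎

## 4. Proof of Theorem B

We inject noise near the stable manifold of a barrier top. After a time $|\log h|$, the surviving part is coherent along the unstable manifold. For part 1 we make that manifold focus at both receivers.

### 4.1 The system

Choose a radial $W\in C_c^\infty(\mathbb R^d)$, $W\ge0$, equal to $1-|x|^2/2$ on $|x|\le1$. Require $x\cdot\nabla W<0$ wherever $x\ne0$ and $W>0$. A real function $\psi\in C_c^\infty(\mathbb R^d)$ and the receivers will be chosen later, with $|A|,|B|,|\nabla\psi|\le1/8$. Put
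$$p=\tfrac12|\xi|^2+W(x),\qquad\varkappa(x,\xi)=(x+\nabla\psi(\xi),\xi),\qquad H_0=p\circ\varkappa .$$
Take $P_0=\operatorname{Op}(H_0)$, $P_1=-i\beta/2$ and $I=[1/2,3/2]$. Then $\gamma=\beta$.

Along the flow of $p$,
$$\tfrac{d^2}{dt^2}\tfrac12|x|^2=|\xi|^2-x\cdot\nabla W\ge0,$$
with a positive lower bound on $p^{-1}(I)\cap\{|x|\ge1/2\}$. A trajectory in $p^{-1}(I)$ therefore consists of at most five arcs: two free arcs, two of uniformly bounded duration, and one in $|x|\le1$.

In $|x|\le1$ the flow agrees with the linear flow $\phi^Q_t$ that multiplies $x\pm\xi$ by $e^{\pm t}$. Hence its differential is $O((1+t)^2e^t)$ on $p^{-1}(I)$, and has norm $e^t$ at the origin. The symplectic map $\varkappa$ and its inverse have bounded differentials, so $\lambda=1$.

On the forward invariant set
$$\mathcal F=\{p\in I,\ |x|\ge3/4,\ x\cdot\xi\ge0\},$$
the differential of the flow of $p$ is only $O(1+t)$.

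Choose $l_0\in C_c^\infty(\{|x|+|\xi|<1/20,\ x_1>\xi_1\})$, not identically zero on $\{x=-\xi\}$. Choose $g$ with $\hat g\in C_c^\infty(\mathbb R)$ and $g(-1)=1$. The source symbol is $l=(l_0\circ\varkappa)\,g(\omega)$.

### 4.2 Reduction to a quadratic Hamiltonian

In this subsection, $\equiv$ refers to $L^2$ norms. Put
$$\mathcal U=e^{-i\psi(hD)/h},\qquad\tilde P=\mathcal UP_0\mathcal U^*,\qquad Q=1+\tfrac12(-h^2\Delta-|x|^2).$$
Let $U(t)$ and $U_Q(t)$ be the unitary propagators of $\tilde P$ and $Q$.

By the fixed-time Egorov theorem, $\tilde P$ is classical with principal symbol $p$. Also $\mathcal U\mathcal L\mathcal U^*\equiv\operatorname{Op}(\ell_h)$, with $\ell_h$ classical and supported in $\operatorname{supp}l_0$. Write $\ell_h(x,\xi)=L_h(x+\xi,x-\xi)$. The leading term satisfies
$$L_0(0,w)=|l_0(w/2,-w/2)|^2=:\ell_*(w).$$
The function $\ell_*$ is nonnegative, nonzero, supported in $\{w_1>0\}$, and independent of $\psi$.

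Choose $\chi_0\in C_c^\infty(\{|x|<1/2\})$ equal to $1$ near $\{|x|\le1/4\}$.

**Lemma 6.** If $b\in C_c^\infty(\{|x|+|\xi|<1/20\})$, then for each $M$, uniformly for $0\le t\le M|\log h|$,
$$\chi_0U(t)\operatorname{Op}(b)\equiv\chi_0U_Q(t)\operatorname{Op}(b).$$

*Proof.* Let $\chi_1\in C_c^\infty(\{|x|<1\})$ equal $1$ on $|x|\le3/4$. We have $\mathcal U^*x\,\mathcal U=x+\nabla\psi(hD)$. So the Weyl symbol of $\mathcal U^*Q\,\mathcal U$ is exactly $1+\frac12(|\xi|^2-|x+\nabla\psi|^2)$. This agrees with $H_0$ near $\varkappa^{-1}(\operatorname{supp}\chi_1\times\mathbb R^d)$. Hence $(\tilde P-Q)\chi_1\equiv0$, and Duhamel's formula gives
$$\chi_1U_Q(t)-U(t)\chi_1\equiv\frac ih\int_0^tU(t-s)[Q,\chi_1]U_Q(s)\,ds.\tag{10}$$

Choose $\theta\in C_c^\infty(\{|w|<1/10\})$ equal to $1$ on $|w|\le1/20$, and put $\theta_1(w)=\theta(w/2)$. The self-adjoint operators $x_j-hD_j$ commute. We have
$$\operatorname{Op}(b)\equiv\theta(x-hD)\operatorname{Op}(b),\qquad U_Q(s)\theta(x-hD)=\theta(e^s(x-hD))U_Q(s).$$
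So, uniformly for $s\ge0$,
$$U_Q(s)\operatorname{Op}(b)\equiv\theta_1(x-hD)U_Q(s)\operatorname{Op}(b).$$

The operator $R=[Q,\chi_1]\theta_1(x-hD)$ is classical and carried by
$$\{3/4\le|x|\le1,\ |x-\xi|\le1/5\}\subset\mathcal F.$$
Apply Lemma 2 to $\tilde P$ on $\mathcal F$, with $\gamma'=0$, $\delta=1/3$ and $\lambda'=1/(3M)$. It shows that $U(t-s)RU(s-t)$ is carried by $\mathcal F$. Thus $\chi_0U(t-s)R\equiv0$. Now multiply (10) by $\chi_0$ on the left and by $\operatorname{Op}(b)$ on the right. ∎

Let $\Theta\in C_c^\infty(\mathbb R^d;[0,1])$ equal $1$ on $|\xi|\le2$. By Lemma 3 we may replace $\delta_y$ by $\Theta(hD)\delta_y$, for $y=A,B$. The vector $u_y=\mathcal U\Theta(hD)\delta_y$ has unitary semiclassical Fourier transform
$$\hat u_y(\xi)=(2\pi h)^{-d/2}\Theta(\xi)e^{-i(y\cdot\xi+\psi(\xi))/h}.$$
Non-stationary phase gives $\chi_0u_y\equiv u_y$.

Apply Lemma 6 on both sides of $\operatorname{Op}(\ell_h)$, with $b=1$ near $\operatorname{supp}l_0$, and use the exact Egorov theorem for $Q$. We obtain
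$$C_{A,B}(\tau)=e^{-\beta\tau/2}\int_0^\infty e^{-\beta s}\mathcal I(s)\,ds+O(h^\infty),\tag{11}$$
where
$$\mathcal I(s)=\langle\operatorname{Op}(\ell_h\circ\phi^Q_{-s})u_B,\ U_Q(-\tau)u_A\rangle .$$
Here the times $s>M|\log h|$ contribute $O(h^{M\beta-d})$ on both sides, and $M$ is arbitrary.

For small $\tau$, the Lagrangian $\phi^Q_{-\tau}\{x=A+\nabla\psi(\xi)\}$ is a graph $\{x=\nabla S(\xi)\}$. The short-time WKB construction in the Fourier representation gives
$$\widehat{U_Q(-\tau)u_A}\equiv(2\pi h)^{-d/2}b_h(\xi)e^{-iS(\xi)/h}.$$
Here $b_h=b_0+O(h)$ in $C_c^\infty$, and $b_0$ is the transport of $\Theta$ times a positive Jacobian factor. Put
$$\Phi_B(\eta)=\tfrac12|\eta|^2-B\cdot\eta-\psi(\eta),\qquad\Phi_A(\xi)=\tfrac12|\xi|^2-S(\xi).$$

In the Fourier representation, $\operatorname{Op}(a)$ has kernel $(2\pi h)^{-d}\int e^{-ix\cdot(\xi-\eta)/h}a(x,\frac{\xi+\eta}2)\,dx$. Substituting $x=\frac{\xi+\eta}2+w$ gives, uniformly in $s\ge0$,
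$$\begin{aligned}\mathcal I(s)\equiv(2\pi h)^{-2d}\iiint&e^{i(\Phi_B(\eta)-\Phi_A(\xi)-w\cdot(\xi-\eta))/h}\,\Theta(\eta)\overline{b_h(\xi)}\\&\times L_h\big(e^{-s}(\xi+\eta+w),e^sw\big)\,dw\,d\xi\,d\eta.\end{aligned}\tag{12}$$

### 4.3 Proof of B(1)

**Choice of receivers.** For $\vartheta\ne0$ define
$$k(\vartheta)=\int_0^\infty r^{-\beta}(2\pi r)^{-d}\,\widehat{\ell_*}(\vartheta/r)\,\frac{dr}r,\qquad\widehat{\ell_*}(\omega)=\int e^{-iw\cdot\omega}\ell_*(w)\,dw .$$
This function is continuous and homogeneous. Away from $0$, $(2\pi)^dk$ is the Fourier transform of
$$G(w)=\int_0^\infty r^{-\beta}\ell_*(rw)\,\frac{dr}r .$$
The function $G$ is nonzero, is $O(|w|^\beta)$, and vanishes on a half-space. It is therefore not a polynomial, so $k\not\equiv0$.

Take $B=0$, and choose $A$ with $0<|A|\le1/8$ and $k(A)\ne0$. Let $D_A,D_B$ be the closed balls of radius $\epsilon<|A|/4$ about $A,B$. Fix $\epsilon$ so small that, for small $\tau$,
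$$\operatorname{Re}\big(k(\xi-\eta)/k(A)\big)>1/2\qquad\text{on }\mathcal D:=(e^{-\tau}D_A)\times D_B.\tag{13}$$

**Choice of $\psi$.** Take a smooth $\rho:[0,\infty)\to[0,1]$ whose zero set is $[0,\epsilon]$, with $\rho=1$ on $[2\epsilon,\infty)$. Let $\psi_0$ be the compactly supported radial function with $\nabla\psi_0(\xi)=(1-\rho(|\xi|))\xi$. Set
$$\psi(\xi)=\psi_0(\xi-A)+\psi_0(\xi-B).$$
For $y=A,B$, the equation $\xi-\nabla\psi(\xi)=y$ holds exactly on $D_y$. So the critical set of $\Phi_B$ is $D_B$.

The flow $\phi^Q_t$ preserves $\{x=\xi\}$ and acts there by $e^t$. So the critical set of $\Phi_A$ is $e^{-\tau}D_A$. Therefore $\Phi(\xi,\eta)=\Phi_B(\eta)-\Phi_A(\xi)$ has critical set $\mathcal D$, and it is constant on this convex set.

Speeds are bounded on $\mathcal E$ and $A\ne B$. Hence there is no ray for small $\tau$.

**Asymptotics.** Put $r=he^s$. Integrating (12) in $w$ gives
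$$\mathcal I(s)\equiv(2\pi h)^{-d}\iint e^{i\Phi/h}\,\Theta(\eta)\overline{b_h(\xi)}\,(2\pi r)^{-d}F_{h,s}\Big(\xi+\eta,\frac{\xi-\eta}r\Big)d\xi\,d\eta,$$
where
$$F_{h,s}(z,\omega)=\int e^{-iw\cdot\omega}L_h(e^{-s}z+e^{-2s}w,w)\,dw .$$
The function $F_{h,s}$ and all its $z$-derivatives decrease rapidly in $\omega$, uniformly in $h$, $z$ and $s\ge0$.

At $\tau=0$ and $\xi=\eta$ we have $(\partial_\xi+\partial_\eta)\Phi=A-B\ne0$. This derivative stays away from zero on the support of the amplitude if $|\xi-\eta|\le2c$ and $c,\tau$ are small. We may also assume that $|\xi-\eta|>2c$ on $\mathcal D$.

Split the integral with a cutoff $\chi_2(\xi-\eta)$, equal to $1$ for $|\xi-\eta|\le c$ and supported in $|\xi-\eta|\le2c$. In the part containing $\chi_2$, integrate by parts in $\xi+\eta$. The $L^1$ norm of $r^{-d}\partial_z^\alpha F_{h,s}(z,\cdot/r)$ is uniformly bounded. So this part is $O(h^\infty)$, uniformly in $s$.

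In the other part, integrate first in $s$, using $e^{-\beta s}ds=h^\beta r^{-\beta}dr/r$. For fixed $r$ and $h\to0$, we have $s\to\infty$ and $F_{h,s}\to\widehat{\ell_*}$. For $|\vartheta|\ge c$, the function $C_Nr^{-\beta-d-1}(1+c/r)^{-N}$ is an integrable majorant when $N$ is large. Thus
$$h^{-\beta}\int_0^\infty e^{-\beta s}(2\pi r)^{-d}F_{h,s}(z,\vartheta/r)\,ds\longrightarrow k(\vartheta)$$
boundedly. Hence (11) becomes
$$C_{A,B}(\tau)=\frac{e^{-\beta\tau/2}h^{\beta-d}}{(2\pi)^d}\Big(\iint e^{i\Phi/h}\,\Theta(\eta)b_0(\xi)\,((1-\chi_2)k)(\xi-\eta)\,d\xi\,d\eta+o(1)\Big).$$

The integral over the open set $\{\nabla\Phi\ne0\}$ tends to zero. To see this, approximate the amplitude in $L^1$ by smooth functions compactly supported in that set, and use non-stationary phase. Therefore
$$h^{d-\beta}|C_{A,B}(\tau)|\longrightarrow\frac{e^{-\beta\tau/2}}{(2\pi)^d}\Big|\iint_{\mathcal D}b_0(\xi)\,k(\xi-\eta)\,d\xi\,d\eta\Big|.$$
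The limit is positive by (13), since $b_0>0$ on $e^{-\tau}D_A$. ∎

### 4.4 Proof of B(2)

Take $\psi=0$ and $A=B=0$, so that $P_0$ is a Schrödinger operator. For small $\tau$ and $(0,\xi)\in\mathcal E$, we have $x(\phi_\tau(0,\xi))=\xi\sinh\tau$. The only ray is the fixed point, and it is non-conjugate. It lies in no $\phi_s(K)$, so all $c_{\nu,j}$ vanish.

Up to a constant, the phase in (12) is
$$\tfrac12|\eta|^2-\tfrac12(1+\tanh\tau)|\xi|^2-w\cdot(\xi-\eta).$$
It is nondegenerate in $(\xi,\eta)$. Its critical value is $-c_\tau|w|^2$, where $c_\tau=\tanh\tau/(2+2\tanh\tau)>0$.

Apply stationary phase in $(\xi,\eta)$, replace $w$ by $e^{-s}w$, and put $t=h^{-1}e^{-2s}$. This gives
$$\mathcal I(s)\equiv c\,e^{ic'/h}h^{-d/2}\,t^{d/2}\int e^{-ic_\tau t|w|^2}L^\sharp_{h,s}(w)\,dw,$$
with constants $c\ne0$ and $c'\in\mathbb R$. The family $L^\sharp_{h,s}$ is bounded in $C_c^\infty(\mathbb R^d\setminus0)$. It tends to $b_0(0)\ell_*$ as $h\to0$ and $s\to\infty$.

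The last integral is $O((1+t)^{-N})$ for all $N$, by non-stationary phase. Also $e^{-\beta s}=(ht)^{\beta/2}$. By dominated convergence in (11), $h^{(d-\beta)/2}|C_{A,B}(\tau)|$ tends to a positive multiple of
$$\Big|\int_0^\infty t^{\frac{\beta+d}2-1}\int e^{-ic_\tau t|w|^2}\ell_*(w)\,dw\,dt\Big|.$$
Insert $e^{-\epsilon t}$, evaluate Euler's integral in $t$, and let $\epsilon\to0$. The result is a positive multiple of $\int|w|^{-\beta-d}\ell_*(w)\,dw>0$. ∎

## 5. Proof of Theorem C(2)

We construct a system whose symbol $\pi$ has at most $\beta$ derivatives in $\xi$, in the $L^2$ sense. We then show that a better Hilbert–Schmidt exponent would force more regularity.

### 5.1 A symbol of limited regularity

Let $X$ be a closed oriented surface of curvature $-1$. Take a smooth $H_0$ equal to $|\xi|$ for $|\xi|\ge1/4$ and at most $1/4$ elsewhere. Take $P=\operatorname{Op}(H_0)-ih\beta/2$ and $I=[1/2,2]$. The flow on $\mathcal E$ is the unit-speed geodesic flow, so $\lambda=1$ and $\gamma=\beta$.

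Let $e_0$ be a real eigenfunction, $-\Delta e_0=\Lambda e_0$ with $\Lambda>0$, normalized in $L^2(S^*X)$. Choose
$$l=\rho(|\xi|)\,(c+e_0(x))^{1/2}g(\omega),$$
where $c>\max|e_0|$, $g$ is as in §4.1, and $\rho\in C_c^\infty((1/2,2))$ has $\rho(1)=1$. Then
$$\pi=\rho_1(|\xi|)\,\big(c/\beta+v(x,\xi/|\xi|)\big),\qquad v=\int_0^\infty e^{-\beta s}e_0\circ\phi_{-s}\,ds,$$
with $\rho_1\not\equiv0$. The real function $v$ solves $(V+\beta)v=e_0$ on $S^*X$.

We use the Guillemin–Kazhdan decomposition $V=\eta_++\eta_-$ [9]. The operators $\eta_\pm$ shift the angular Fourier mode by $\pm1$, and $\eta_+^*=-\eta_-$. In curvature $-1$, $[\eta_+,\eta_-]=n/2$ on mode $n$. On mode $0$, $\eta_-\eta_+=\Delta/4$.

By induction there are unit vectors $e_n$ of mode $n$ with
$$\eta_+e_n=b_ne_{n+1},\qquad\eta_-e_{n+1}=-b_ne_n,\qquad b_n=\tfrac12\sqrt{\Lambda+n(n+1)} .$$
The coefficients $v_n=\langle v,e_n\rangle$ satisfy
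$$\beta v_0-2b_0\operatorname{Re}v_1=1,\qquad b_{n-1}v_{n-1}=b_nv_{n+1}-\beta v_n\quad(n\ge1).$$
In particular, no two consecutive $v_n$ vanish.

Fix $\sigma>\beta$ and put $y_n=n^{\sigma+1/2}|v_n|$. Since $b_n=n/2+1/4+O(1/n)$, the recurrence gives
$$y_{n-1}\le\Big(1-\frac{2(\sigma-\beta)}n+O(n^{-2})\Big)\max(y_n,y_{n+1}).$$
So $\max(y_n,y_{n+1})$ is positive and eventually nondecreasing. Hence
$$\sum n^{2\sigma}|v_n|^2=\sum y_n^2/n=\infty.$$
In polar coordinates on the fibres, this gives $\int_X\|\pi(x,\cdot)\|_{H^\sigma}^2dx=\infty$.

For each $\sigma>\beta$, the points near which this integrand is not integrable form a nonempty compact set. These sets are nested in $\sigma$. Let $x_0$ be a point in their intersection.

### 5.2 A change of gauge

Choose the quantization (1) with $\chi_1=1$ near $x_0$. This choice does not affect $\pi$. Let $\varphi_0=0$. For $j=1,2$, let $\varphi_j\in C^\infty(X;\mathbb R)$ equal $4x_j^3$ near $x_0$ in the first chart.

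Conjugating $P$ and the source operator by $e^{i\varphi_j/h}$ gives three systems satisfying (H1)–(H3), all with the same $\beta$. For these systems,
$$\Pi^{(j)}=e^{i\varphi_j/h}\Pi e^{-i\varphi_j/h},\qquad\pi^{(j)}(x,\xi)=\pi(x,\xi-d\varphi_j).$$

Suppose each of the three satisfies $\|\Pi^{(j)}-\operatorname{Op}(\pi^{(j)})\|_{HS}=O(h^{\alpha-1})$ for some $\alpha>2\beta/3$. Take the smallest of the three exponents. Then
$$\|e^{i\varphi_j/h}\operatorname{Op}(\pi)e^{-i\varphi_j/h}-\operatorname{Op}(\pi^{(j)})\|_{HS}=O(h^{\alpha-1}),\qquad j=1,2.\tag{14}$$

Near $(x_0,x_0)$ write $x=z+hw/2$ and $y=z-hw/2$. Put $\hat\pi(z,w)=\int e^{iw\cdot\xi}\pi(z,\xi)\,d\xi$. We have the exact identity
$$\varphi_j(x)-\varphi_j(y)-d\varphi_j(z)\cdot(x-y)=h^3w_j^3.$$
So the kernel of the operator in (14) has modulus $(2\pi h)^{-2}|\hat\pi(z,w)|\,|e^{ih^2w_j^3}-1|$.

Let $R=h^{-2/3}$. On $R/2\le|w|_\infty\le R$, the last factor is bounded below for at least one $j$. There $|x-y|=O(h^{1/3})$, so the local formula applies when $z$ lies in a small fixed neighbourhood $\mathcal O$ of $x_0$. Since $dx\,dy=h^2dz\,dw$, (14) yields
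$$\int_{\mathcal O}\int_{R/2\le|w|_\infty\le R}|\hat\pi(z,w)|^2\,dw\,dz=O(h^{2\alpha})=O(R^{-3\alpha}).$$

Summing over dyadic $R$ gives $\int_{\mathcal O}\|\pi(z,\cdot)\|_{H^\sigma}^2dz<\infty$ for every $\sigma<3\alpha/2$. Since $3\alpha/2>\beta$, this contradicts the choice of $x_0$. At least one of the three systems therefore has the property stated in C(2). ∎

## References

1. Y. Colin de Verdière, *Mathematical models for passive imaging I: general background*, arXiv:math-ph/0610043 (2006).
2. Y. Colin de Verdière, *Semiclassical analysis and passive imaging*, Nonlinearity 22 (2009), R45; arXiv:0803.2436.
3. Y. Colin de Verdière, *A semi-classical calculus of correlations*, C. R. Geoscience 343 (2011), 496–501.
4. N. Anantharaman and S. Nonnenmacher, *Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold*, Ann. Inst. Fourier 57 (2007), 2465–2523.
5. C. Bardos, J. Garnier and G. Papanicolaou, *Identification of Green's functions singularities by cross correlation of noisy signals*, Inverse Problems 24 (2008), 015011.
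6. A. Bouzouina and D. Robert, *Uniform semiclassical estimates for the propagation of quantum observables*, Duke Math. J. 111 (2002), 223–252.
7. M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.
8. J. Garnier and G. Papanicolaou, *Passive sensor imaging using cross correlations of noisy signals in a scattering medium*, SIAM J. Imaging Sci. 2 (2009), 396–437.
9. V. Guillemin and D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980), 301–312.
10. T. Helin, M. Lassas, L. Oksanen and T. Saksala, *Correlation based passive imaging with a white noise source*, J. Math. Pures Appl. 116 (2018); arXiv:1609.08022.
11. G. Lebeau, *Équation des ondes amorties*, in *Algebraic and Geometric Methods in Mathematical Physics*, Kluwer, 1996, 73–109.
12. J. Sjöstrand, *Asymptotic distribution of eigenfrequencies for damped wave equations*, Publ. RIMS 36 (2000), 573–611.
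13. M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, AMS, 2012.
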